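\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{\bf Sharp exponents for linear Tur\'an problems on cycles:\\ pentagons and cycles with a lone joint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex_L(n,C^r_\ell)$ be the largest size of an $n$-vertex linear $r$-graph with no linear cycle of length $\ell$. Collier-Cartaino, Graber, and Jiang proved that $ex_L(n,C^r_\ell)=O(n^{1+1/\fl{\ell/2}})$. We show that for the pentagon their exponent is correct in every uniformity: $ex_L(n,C^r_5)=n^{3/2-o(1)}$ for all $r\geq 3$. The previous lower bound for general $r$ was $n^{11/8-o(1)}$.

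This follows from a strengthening of their theorem whose exponent is sharp for every length. For $r\geq \ce{\ell/2}+1$, we show that $O(n^{1+1/\fl{\ell/2}})$ edges in an $r$-partite linear $r$-graph force a linear $\ell$-cycle that has exactly one of its degree-two vertices in some part. For all $r$ and $\ell$, we construct examples with $n^{1+1/\fl{\ell/2}-o(1)}$ edges and no such cycle of length at most $\ell$. We also give applications to induced matchings and to the Ramsey number of the pentagon in linear hypergraphs.
\end{abstract}

\section{Introduction}

An {\it $r$-graph} is a hypergraph all of whose edges have $r$ vertices. It is {\it linear} if no pair of vertices lies in two edges. The {\it linear cycle} $C^r_\ell$ has $\ell$ cyclically ordered edges of size $r$, where consecutive edges share one vertex, the $\ell$ shared vertices are distinct, and all other pairs of edges are disjoint. We call the shared vertices the {\it joints} of the cycle. The {\it linear Tur\'an number} $ex_L(n,C^r_\ell)$ is the largest size of a $C^r_\ell$-free linear $r$-graph on $n$ vertices.

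For graphs, Bondy and Simonovits \cite{BS} proved that $ex(n,C_{2m})=O(n^{1+1/m})$, and matching constructions are known only for $m\in\{2,3,5\}$. In response to a question of Kostochka, Mubayi, and Verstra\"ete, Collier-Cartaino, Graber, and Jiang obtained a hypergraph version that covers both parities.

\begin{theorem}[\cite{CGJ}]\label{CGJ}
For all $r,\ell\geq 3$ we have $ex_L(n,C^r_\ell)=O(n^{1+1/\fl{\ell/2}})$.
\end{theorem}

The implied constant was later improved by Jiang, Ma, and Yepremyan \cite{JMY}. The basic question is whether the exponent is right; see Verstra\"ete's survey \cite{Ver}. For triangles it is: Behrend's construction \cite{Beh} gives $ex_L(n,C^r_3)=n^{2-o(1)}$, as shown by Ruzsa and Szemer\'edi \cite{RS} for $r=3$ and by Erd\H{o}s, Frankl, and R\"odl \cite{EFR} in general. For $r=3$, Theorem \ref{CGJ} is tight when $\ell=4$, by Lazebnik and Verstra\"ete \cite{LV}; when $\ell=5$, by Kostochka, Mubayi, and Verstra\"ete (see \cite{CGJ}); and when $\ell\in\{7,9,13\}$, by Ergemlidze, Gy\H{o}ri, and Methuku \cite{EGM}.

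To our knowledge, the exponent had not been determined for any pair with $r\geq 4$ and $\ell\geq 5$. For the pentagon, the best lower bound we know of for general $r$ is $n^{11/8-o(1)}$, from Parvatov's hypergraphs of girth six \cite{Par}. We determine the exponent for the pentagon.

\begin{theorem}\label{pentagon}
For every $r\geq 3$ there are constants $c,C>0$ such that, for all large $n$,
$$n^{3/2}e^{-c\sqrt{\log n}}\leq ex_L(n,C^r_5)\leq Cn^{3/2}.$$
The lower bound is attained by linear $r$-graphs with no Berge cycle of length $3$ or $5$.
\end{theorem}

The lower bound is a case of a result about all lengths. In an $r$-partite $r$-graph, call a joint of a cycle {\it lone} if no other joint of that cycle lies in the same part. Let $ex^*_L(n,C^r_\ell)$ be the largest size of an $n$-vertex $r$-partite linear $r$-graph in which no copy of $C^r_\ell$ has a lone joint.

\begin{theorem}[{\bf Main theorem}]\label{main}
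Let $\ell\geq 3$ and $r\geq \ce{\ell/2}+1$. There are constants $c,C>0$, depending on $r$ and $\ell$, such that for all large $n$,
$$n^{1+1/\fl{\ell/2}}e^{-c\sqrt{\log n}}\leq ex^*_L(n,C^r_\ell)\leq Cn^{1+1/\fl{\ell/2}}.$$
The lower bound holds for every $r\geq 3$, even when all Berge cycles of length at most $\ell$ with a lone joint are forbidden.
\end{theorem}

Every $r$-graph has an $r$-partite subgraph with at least an $r!/r^r$ fraction of its edges. So the upper bound strengthens Theorem \ref{CGJ} in this range of $r$, and the strengthened statement has the best possible exponent for every $\ell$. There is a parallel with rainbow even cycles in properly colored graphs, where the exponent is known for all lengths by Keevash, Mubayi, Sudakov, and Verstra\"ete \cite{KMSV} and Janzer \cite{Jan}. Every triangle and every pentagon has a lone joint, which is why Theorem \ref{pentagon} follows. This fails for the other lengths, and for those we do not determine the exponent of $ex_L(n,C^r_\ell)$ itself.

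For $r=3$ the factor $e^{-c\sqrt{\log n}}$ in Theorem \ref{pentagon} is not needed. We show that removing it for any $r\geq 4$ would give graphs on $N$ vertices that decompose into $\Omega(\sqrt N)$ induced matchings of linear size. We know of no such graphs with even $N^{\Omega(1)}$ matchings. As a further application, we bound the Ramsey number of the pentagon in linear hypergraphs.

Section 2 fixes terminology and Section 3 collects three lemmas. The lower and upper bounds of Theorem \ref{main} are proved in Sections 4 and 5. Section 6 treats induced matchings, Section 7 treats Ramsey numbers, and Section 8 lists what remains open.

Our construction extends Behrend's by fixing the Gram matrix of several vectors rather than the length of one. Prescribed inner products were used by Gowers and Janzer \cite{GJ} for another generalization of the Ruzsa--Szemer\'edi problem. The use of directions on the moment curve, and the observation that a triangle or pentagon uses some direction only once, come from Wenger's graphs \cite{Wen} as described by Conlon \cite{Con}. The new point is Lemma \ref{half}. General position in dimension $m+1$ controls cycles only up to length $m+1$, and the lemma extends this to length $2m+1$.

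The upper bound combines path counting in the spirit of Faudree and Simonovits \cite{FS} with F\"uredi's delta-system method \cite{Fur}. Obtaining an odd cycle by rerouting two paths is close to an argument of Gishboliner, Shapira, and Wigderson \cite{GSW}.

\section{Notation and terminology}

\subsection{Hypergraphs and cycles}

We write $|H|$ for the number of edges of $H$, and $N(v)$ for the set of other vertices that share an edge with $v$. The {\it shadow} of $H$ is the graph formed by the pairs that lie in edges of $H$. An $r$-partite $r$-graph comes with fixed parts $V_1,\ldots,V_r$, and each edge has one vertex in each part.

A {\it Berge cycle} of length $k\geq 2$ consists of distinct edges $e_1,\ldots,e_k$ and distinct vertices $x_1,\ldots,x_k$, its {\it joints}, with $x_i\in e_i\cap e_{i+1}$ (indices modulo $k$). A hypergraph is linear exactly when it has no Berge cycle of length $2$.

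In an $r$-partite $r$-graph, consecutive joints lie in different parts. Hence all joints are lone when $k\in\{2,3\}$. When $k=5$, each part contains at most two joints, so some part contains exactly one. Thus
\begin{equation}\label{235}
\text{every Berge cycle of length $2$, $3$, or $5$ has a lone joint.}
\end{equation}

\subsection{Closures and homogeneous families}

Let $\cF$ be a nonempty family of injections from a finite set $P$ to a finite set $V$. A set $A\subseteq P$ {\it determines} $p\in P$ if any two members of $\cF$ that agree on $A$ also agree at $p$. The {\it closure} $\cl(A)$ is the set of elements determined by $A$. We have $A\subseteq \cl(A)=\cl(\cl(A))$, and closures can only grow when we enlarge $A$ or pass to a subfamily.

We call $\cF$ {\it $s$-homogeneous} if the following holds. For all $A\subseteq P$, all $f\in\cF$, and all $Z\subseteq V$ with $|Z|\leq s$, some $g\in\cF$ agrees with $f$ on $\cl(A)$ and maps $P\setminus\cl(A)$ outside $Z$.

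\section{Lemmas}

The first lemma is the reason the construction works. Vectors are columns.

\begin{lemma}\label{half}
Let $X_1,\ldots,X_k$ be real matrices of the same shape with $X_1^{T}X_1=\cdots=X_k^{T}X_k$. Suppose that
$$X_{i+1}-X_i=t_iu_i^{T}\qquad (1\leq i\leq k,\ X_{k+1}=X_1)$$
for nonzero vectors $t_i,u_i$. Then $u_1,\ldots,u_k$ span a space of dimension at most $k/2$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the $t_i$ and $U$ the span of the $u_i$. Summing the differences gives $\sum_i t_iu_i^{T}=0$. In other words, the matrices $(t_1\ \cdots\ t_k)$ and $(u_1\ \cdots\ u_k)$ have orthogonal row spaces in $\mathbb R^k$. So $\dim W+\dim U\leq k$, and it suffices to show that $\dim U\leq\dim W$.

Let $\Pi$ be the orthogonal projection onto $W$ and put $Y_i=\Pi X_i$. The matrix $Z=X_i-Y_i$ does not depend on $i$. Since $X_i^{T}X_i=Y_i^{T}Y_i+Z^{T}Z$, neither does $Y_i^{T}Y_i$. A real matrix $Y$ has the same row space as $Y^{T}Y$. Hence all the $Y_i$ have the same row space $R$, and $\dim R=\mathrm{rank}\,Y_1\leq\dim W$. The rows of $t_iu_i^{T}=Y_{i+1}-Y_i$ lie in $R$ and $t_i\neq0$, so $u_i^{T}\in R$ for each $i$. Therefore $\dim U\leq\dim R\leq \dim W$.
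\end{proof}

The next lemma is a form of F\"uredi's theorem \cite{Fur}. We include a proof.

\begin{lemma}\label{homog}
For all positive integers $k,s$ there is $\gamma=\gamma(k,s)>0$ such that every nonempty family $\cF$ of injections from a set $P$ of size at most $k$ has an $s$-homogeneous subfamily of size at least $\gamma|\cF|$.
\end{lemma}

\begin{proof}
Let $\cl$ denote closure in $\cF$. We delete members of $\cF$ in batches. At any moment, an {\it $A$-class} is a nonempty set consisting of all remaining members with a given restriction to $A$. Call it {\it blocked} if there is a set $Z$ of size at most $s$ such that each of its members maps some element of $P\setminus\cl(A)$ into $Z$. Delete blocked classes, one at a time, until there are none.

Suppose that at least half of $\cF$ remains. The remaining family satisfies the homogeneity condition with respect to $\cl$. Taking $Z=\{f(p)\}$ for $p\notin\cl(A)$ shows that its own closure operator equals $\cl$. So it is $s$-homogeneous.

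Suppose instead that more than half of $\cF$ was deleted. For each deleted $A$-class $\cC$ there is some $p\notin\cl(A)$ at which at least $|\cC|/(ks)$ members of $\cC$ take a common value. Mark those members with the label $(A,p)$. There are at most $k2^k$ labels, so some label $(A,p)$ is carried by at least $\beta|\cF|$ members, where $\beta=1/(2^{k+1}k^2s)$. Distinct deleted $A$-classes have distinct restrictions to $A$. Hence $A$ determines $p$ in the subfamily with this label, although it did not in $\cF$. We start again with this subfamily.

The number of pairs $(A,p)$ with $p\in\cl(A)$ increases at each restart, so there are at most $k2^k$ restarts. Thus $\gamma=\frac12\beta^{k2^k}$ will do.
\end{proof}

The last lemma is used only in Sections 6 and 7.

\begin{lemma}\label{regular}
Let $d$ be a positive integer. Suppose that some $r$-partite $r$-graph $H$ with at most $n$ vertices and at least $2dn$ edges has no Berge cycle of length $2$, $3$, or $5$. Then there is an $r$-partite $r$-graph $H'$ with no such cycle, in which all degrees lie in $[d,2d)$ and every part has between $n/2$ and $2n$ vertices.
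\end{lemma}

\begin{proof}
Keep exactly $2dn$ edges, and repeatedly delete vertices of degree less than $d$. At least $dn$ edges remain. Now split each vertex into copies, sharing out its edges so that every copy has degree in $[d,2d)$. Call the result $H'$. Each part of $H'$ has between $|H'|/(2d)\geq n/2$ and $|H'|/d\leq 2n$ vertices.

Consider a Berge cycle of length $2$, $3$, or $5$ in $H'$. Its edges come from distinct edges of $H$. Consecutive joints lie in different parts, so they come from different vertices of $H$. In a cycle of length $5$, two joints at distance two also come from different vertices, since otherwise the two edges between them would share two vertices in $H$. So $H$ has a Berge cycle of the same length, a contradiction.
\end{proof}

\section{The lower bound}

\begin{proposition}\label{construction}
Let $r\geq 2$ and $m,D,M\geq 1$ be integers. There is an $r$-partite $r$-graph with at most $r((r+1)M)^{mD}$ vertices and at least
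$$\frac{M^{(m+1)D}}{(DM^2)^{\binom{m+2}{2}}}$$
edges in which no Berge cycle of length at most $2m+1$ has a lone joint.
\end{proposition}

\begin{proof}
Consider all $D\times(m+1)$ matrices $X$ with entries in $\{0,\ldots,M-1\}$. The matrix $X^{T}X$ is symmetric, and its entries are integers in $[0,DM^2)$. By the pigeonhole principle there is a set $S$ of at least $M^{(m+1)D}/(DM^2)^{\binom{m+2}{2}}$ matrices on which $X^{T}X$ is constant.

For $1\leq j\leq r$, let $v_j=(1,j,\ldots,j^m)^{T}$. Any $m+1$ or fewer of these vectors are linearly independent. If $X$ has columns $x_0,\ldots,x_m$, put
$$\pi_j(X)=(x_1-jx_0,\ x_2-jx_1,\ \ldots,\ x_m-jx_{m-1}).$$
Then
\begin{equation}\label{kernel}
\pi_j(X)=\pi_j(Y)\quad\text{if and only if}\quad Y-X=tv_j^{T}\text{ for some vector }t.
\end{equation}
Each of the $mD$ entries of $\pi_j(X)$ takes at most $(r+1)M$ values.

Let $H$ have parts $V_j=\{j\}\times\pi_j(S)$ and, for each $X\in S$, the edge
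$$e(X)=\{(j,\pi_j(X)):1\leq j\leq r\}.$$
By \eqref{kernel} and the independence of $v_1$ and $v_2$, different matrices give different edges. So $H$ has the required numbers of vertices and edges.

Take a Berge cycle $e(X_1),\ldots,e(X_k)$ with $k\leq 2m+1$, whose $i$th joint lies in $V_{j_i}$. By \eqref{kernel} we have $X_{i+1}-X_i=t_iv_{j_i}^{T}$, and $t_i\neq 0$ because the edges are distinct. By Lemma \ref{half}, the vectors $v_{j_i}$ span a space of dimension at most $m$. Hence there are at most $m$ distinct vectors among them, and these are linearly independent. The identity $\sum_i t_iv_{j_i}^{T}=0$ now gives
$$\sum_{i:\,j_i=j}t_i=0\qquad\text{for every }j.$$
As the $t_i$ are nonzero, none of these sums has exactly one term. So the cycle has no lone joint.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}, and of Theorem \ref{pentagon}]
Apply Proposition \ref{construction} with
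$$m=\fl{\ell/2},\qquad D=\ce{\sqrt{\log n}\,},\qquad M=\left\lfloor\frac{(n/r)^{1/(mD)}}{r+1}\right\rfloor,$$
and add isolated vertices to reach $n$ vertices. For large $n$ we have
$$M^{(m+1)D}\geq (n/r)^{1+1/m}(2r+2)^{-(m+1)D}\qquad\text{and}\qquad DM^2=e^{O(\sqrt{\log n})}.$$
So there are at least $n^{1+1/m}e^{-c\sqrt{\log n}}$ edges. The hypergraph is linear by \eqref{235}, and $\ell\leq 2m+1$. This proves the lower bound in Theorem \ref{main}.

When $m=2$, \eqref{235} also excludes all Berge cycles of lengths $3$ and $5$. Together with Theorem \ref{CGJ}, this proves Theorem \ref{pentagon}.
\end{proof}

\section{The upper bound}

We grow a large family of paths whose joints lie in different parts, continuing for as long as a path is determined by its two ends. By counting, this must fail within $\fl{\ell/2}$ steps. At that point the paths can be rerouted, and we join several of them into a cycle of length exactly $\ell$.

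\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $m=\fl{\ell/2}$. Put $q=1$ if $\ell$ is even and $q=2$ if $\ell$ is odd, so that the hypothesis on $r$ reads $r-m\geq q$. Let $s=\ell mr$, and let $\gamma=\gamma(mr,s)$ be given by Lemma \ref{homog}. Fix $C_0>\max\{2mr,2/\gamma\}$ and let $d=\ce{C_0n^{1/m}}$. Note that $\gamma d/2>n^{1/m}$.

Let $H$ be an $n$-vertex $r$-partite linear $r$-graph with at least $2dn$ edges. We find a copy of $C^r_\ell$ with a lone joint. After repeatedly deleting vertices of degree less than $d$, we may assume that $H$ has minimum degree at least $d$ and at least $dn$ edges.

\medskip
{\bf Step 1. Growing the paths.}
At stage $h\geq 1$ we have a model $r$-partite linear path with edges $e_1,\ldots,e_h$ and vertex set $P_h$. It has a starting vertex $x_0$, which lies only in $e_1$, and joints $x_i\in e_i\cap e_{i+1}$ for $1\leq i<h$. Put $P_0=\{x_0\}$. We also have an $s$-homogeneous family $\cF_h$ of part-preserving embeddings of this path in $H$, such that
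\begin{itemize}
\item[(a)] $|\cF_h|\geq(\gamma d/2)^h n$;
\item[(b)] $x_0,\ldots,x_{h-1}$ lie in different parts;
\item[(c)] $\cl(\{x_0,x_{h-1}\})\supseteq P_{h-1}$.
\end{itemize}
For $h=1$, choose $x_0\in e_1$ arbitrarily and apply Lemma \ref{homog} to all part-preserving embeddings of $e_1$. Since $H$ is linear, at every stage
\begin{equation}\label{line}
\text{a closure that contains two vertices of an edge $e_i$ contains all of $e_i$.}
\end{equation}

At stage $h$, call $w\in e_h$ {\it new} if its part contains none of $x_0,\ldots,x_{h-1}$. A new vertex $w$ is {\it rigid} if $x_{h-1}\in\cl(\{x_0,w\})$, and {\it free} otherwise. If $w$ is rigid, then $\cl(\{x_0,w\})=P_h$ by (c) and \eqref{line}. We stop if at least $q$ vertices are free.

Suppose that $h\leq m$ and we do not stop. There are $r-h\geq q$ new vertices, so one of them is rigid. Call it $x_h$. A member of $\cF_h$ is determined by its values at $x_0$ and $x_h$, so $|\cF_h|\leq n^2$, and (a) gives $h<m$.

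Attach a further edge $e_{h+1}$ to the model at $x_h$. By linearity, each $f\in\cF_h$ has at least $d-mr\geq d/2$ extensions to an embedding of the longer path. Apply Lemma \ref{homog} to the family of all these extensions to obtain $\cF_{h+1}$. Then
\begin{equation}\label{growth}
|\cF_{h+1}|\geq(\gamma d/2)|\cF_h|>|\cF_h|,
\end{equation}
and (a)--(c) hold at stage $h+1$. Every member of $\cF_{h+1}$ extends a member of $\cF_h$. So if a set determines a vertex at one stage, it does so at all later stages.

Thus we stop at some stage $h\leq m$. We have $h\geq 2$, since all new vertices are rigid at stage $1$. From now on, closures are taken in $\cF_h$.

\medskip
{\bf Step 2. Three ways to reroute.}
Let $u=x_{h-1}$. If $\ell$ is odd, let $b$ and $c$ be two distinct free vertices. If $\ell$ is even, let $b=c$ be a free vertex. Define
$$K_b=\cl(\{x_0,b\}),\qquad K_c=\cl(\{x_0,c\}),\qquad K_u=\cl(P_{h-1}).$$
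By \eqref{growth}, $P_{h-1}$ does not determine all of $P_h$. So $K_u=P_{h-1}$ by \eqref{line}. Using \eqref{line} and the freeness of $b$ and $c$, we get
\begin{equation}\label{trace}
K_w\cap e_h=\{w\}\qquad\text{for each }w\in\{b,c,u\}.
\end{equation}

The set $J=K_b\cap K_c\cap P_{h-1}$ contains $x_0$ and is disjoint from $e_h$. Let $i<h$ be the largest index such that $e_i$ meets $J$. Then $x_i\notin J$, since $x_i\in e_{i+1}$. By \eqref{line}, $e_i\cap J$ consists of a single vertex $y$. So the subpath $L=e_i\cup\cdots\cup e_{h-1}$ satisfies $L\cap J=\{y\}$, and $y$ lies only in its first edge. If $\ell$ is odd, interchange $b$ and $c$ if necessary so that $y$ and $c$ lie in different parts.

\medskip
{\bf Step 3. Assembling the cycle.}
Let $k=\ell-2(h-i)$. Then $k\geq 2$, and $k$ has the parity of $\ell$. Define
$$(w_1,\ldots,w_{k-1})=\begin{cases}(b,u,b,u,\ldots,b)&\text{if $\ell$ is even},\\ (c,b,u,b,u,\ldots,b)&\text{if $\ell$ is odd}.\end{cases}$$
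Consecutive terms differ, and neither the first nor the last term is $u$.

Choose any $f_1\in\cF_h$. Given $f_1,\ldots,f_j$ with $j<k$, use homogeneity to choose $f_{j+1}\in\cF_h$ that agrees with $f_j$ on $K_{w_j}$ and maps all other vertices outside the images of $f_1,\ldots,f_j$. Then, for $j<j'$ and $p,p'\in P_h$,
\begin{equation}\label{meet}
f_j(p)=f_{j'}(p')\quad\text{if and only if}\quad p=p'\in K_{w_j}\cap\cdots\cap K_{w_{j'-1}}.
\end{equation}
Indeed, if $p'$ lies in this intersection then $f_{j'}(p')=f_j(p')$, and $f_j$ is injective. If it does not, then the last change of its image moved it outside the image of $f_j$.

By \eqref{trace} and \eqref{meet}, the edges $f_1(e_h),\ldots,f_k(e_h)$ form a linear path with joints $f_j(w_j)$. The path $f_1(L)$ meets it only at $f_1(u)$, which lies only in its first edge. Likewise $f_k(L)$ meets it only at $f_k(u)$, which lies only in its last edge. Finally, $f_1(L)$ and $f_k(L)$ meet exactly at $f_1(y)=f_k(y)$, because $L\cap J=\{y\}$. Hence these three paths form a linear cycle of length $k+2(h-i)=\ell$. Its joints are one copy of $y$, two copies of each of $x_i,\ldots,x_{h-1}$, and the vertices $f_j(w_j)$.

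\medskip
{\bf Step 4. A lone joint.}
Suppose that $\ell$ is odd. The vertex $c$ occurs once among the $w_j$, and its part contains none of $b,y,x_0,\ldots,x_{h-1}$. So $f_1(c)$ is lone.

Suppose that $\ell$ is even. We did not stop at stage $i$, so every vertex that was new at that stage was rigid. If $y$ were one of them, then $x_i\in\cl(\{x_0,y\})\subseteq K_b$, contradicting $x_i\notin J$. Hence $y$ lies in the same part as one of $x_0,\ldots,x_{i-1}$. By (b) and the fact that $b$ is new, this part contains none of $x_i,\ldots,x_{h-1},b$. So $f_1(y)$ is lone.
\end{proof}

\section{Pentagons and induced matchings}

Fischer et al.\ \cite{Fis} constructed $N$-vertex graphs whose edges split into $N^{\Omega(1/\log\log N)}$ induced matchings of size $\Omega(N)$. How many such matchings are possible is a well-known problem; see \cite{FHS}. The next theorem ties it to the pentagon, and shows where the case $r=3$ is special.

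\begin{theorem}\label{matchings}
Let $r\geq4$ and $\varepsilon>0$. There is $\delta>0$ such that the following holds for all large $n$. If $ex_L(n,C^r_5)\geq\varepsilon n^{3/2}$, then some graph on at most $2rn$ vertices is the edge-disjoint union of at least $\delta\sqrt n$ induced matchings, each with at least $\delta n$ edges.
\end{theorem}

We first remove the triangles. The local sparsity used for this also appears in \cite{CGJ}.

\begin{lemma}\label{clean}
Every $C^r_5$-free linear $r$-graph $H$ has a subgraph with at least $|H|/(2r^4)$ edges and no Berge cycle of length $3$ or $5$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $G_v$ be the graph on $N(v)$ whose edges are the pairs that lie in an edge of $H$ avoiding $v$. We claim that $|G_v|\leq 3r^3|N(v)|$. Otherwise $G_v$ has a subgraph $G'$ of minimum degree more than $3r^3$. Pick $y_0\in V(G')$, and let $f_0$ be the edge of $H$ through $v$ and $y_0$.

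For $i=0,1,2$ in turn, let $A_i=f_0\cup\cdots\cup f_i$. Let $Z_i$ be the union of $A_i$ and all edges through $v$ that meet $A_i\setminus\{v\}$. Then $|Z_i|\leq3r^2$, so at most $3r^2$ edges through $y_i$ meet $Z_i$ elsewhere. Hence $y_i$ has a neighbor $y_{i+1}$ in $G'$ such that the edge $f_{i+1}$ through $y_i$ and $y_{i+1}$ meets $Z_i$ only at $y_i$.

Let $f_4$ be the edge through $y_3$ and $v$. It meets $A_2$ only at $v$, since $y_3\notin Z_2$. So $f_0,\ldots,f_4$ form a copy of $C^r_5$. This contradiction proves the claim.

Summing over $v$ shows that $H$ has at most $3r^5|H|$ Berge triangles. Keep each edge independently with probability $r^{-4}$, and delete one edge from each surviving triangle. In expectation at least $(r^{-4}-3r^{-7})|H|\geq|H|/(2r^4)$ edges remain.

In a Berge $5$-cycle of a linear hypergraph, two nonconsecutive edges that meet form a Berge triangle with the edge between them. So any remaining Berge $5$-cycle would be a copy of $C^r_5$, and there is none.
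\end{proof}

\begin{proof}[Proof of Theorem \ref{matchings}]
Apply Lemma \ref{clean}, pass to an $r$-partite subgraph, and apply Lemma \ref{regular} with $d=\fl{\eta\sqrt n}$ for a small $\eta=\eta(r,\varepsilon)>0$. Let $H$ be the resulting $r$-graph. For an edge $e$, let $a(e)$ be its vertex in $V_1$. For $v\in V_2$, put
$$E_v=\{e\in H: v\notin e,\ a(e)\in N(v)\}.$$
Then $d^2/2\leq|E_v|\leq4d^2$, and each edge lies in at most $2d$ of the sets $E_v$.

\medskip
{\bf Claim.} Let $b,c\notin V_1$ be distinct vertices of an edge $f$. If $b\in e$ and $c\in e'$ for some $e,e'\in E_v$, then $f\in\{e,e'\}$.

\medskip
{\it Proof of Claim.} Suppose not. Then $e\neq e'$ by linearity. If $a(e)=a(e')$, then $e,f,e'$ form a Berge triangle. Otherwise, let $g$ and $g'$ be the edges joining $v$ to $a(e)$ and to $a(e')$. They are distinct, and they differ from $e$ and $e'$ because they contain $v$. If $f=g$, then $f$ and $e$ would share both $a(e)$ and $b$. So $f\neq g$, and similarly $f\neq g'$. Now $g,e,f,e',g'$ form a Berge cycle with joints $a(e),b,c,a(e'),v$, a contradiction. This proves the claim.

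\medskip
Call a vertex of $f\in E_v$ {\it private} if it lies outside $V_1$ and in no other member of $E_v$. By the claim, $f$ has at least $r-2\geq2$ private vertices. Choose a pair of them for each $f\in E_v$. These pairs form a matching, and by the claim again it is induced in the shadow of $H$.

It remains to choose many such matchings that are edge-disjoint. Let $U$ be the union of at most $n/(64d)$ of the sets $E_v$. Then
$$\sum_{v\in V_2}|E_v\cap U|\leq 2d|U|\leq nd^2/8.$$
Since $|V_2|\geq n/2$, some $v$ has $|E_v\cap U|\leq d^2/4$, and so $|E_v\setminus U|\geq d^2/4$. Choosing greedily, we obtain at least $n/(64d)$ disjoint sets of edges, each of size at least $d^2/4$ and each contained in some $E_v$. The corresponding induced matchings are edge-disjoint by linearity. Their union is the required graph.
\end{proof}

\section{Ramsey numbers in linear hypergraphs}

Following \cite{KMV,CGJ}, write $RL(C^r_\ell,K^r_t)$ for the least $N$ such that all $C^r_\ell$-free linear $r$-graphs on $N$ vertices have an independent set of size $t$. Deleting cycles from a random hypergraph gives $RL(C^r_5,K^r_t)\geq t^{1+1/(4r-5)-o(1)}$. We show that for large $r$ the true excess of the exponent over $1$ is asymptotically twice as large.

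\begin{theorem}\label{ramsey}
There is an absolute constant $A$ such that, for each fixed $r\geq3$,
$$\Omega\left(t^{1+\frac{1}{2r+A\sqrt r}}\right)\leq RL(C^r_5,K^r_t)\leq O\left(t^{1+\frac1{2r-3}}\right).$$
\end{theorem}

\begin{proof}
By Theorem \ref{CGJ}, a $C^r_5$-free linear $r$-graph on $N$ vertices has $O(N^{3/2})$ edges. Keep each vertex with probability $cN^{-1/(2r-2)}$ for a small $c>0$, and delete one vertex from each surviving edge. This leaves an independent set of expected size $\Omega(N^{1-1/(2r-2)})$, which gives the upper bound.

For the lower bound, put
$$k=\ce{\sqrt r\,}+2,\qquad D=\left\lceil\frac{r+12k+4}{k-2}\right\rceil,\qquad \sigma=2(k+1)D+2.$$
Then $\sigma=2r+O(\sqrt r)$. Let $R$ be large in terms of $r$. Apply Proposition \ref{construction} in uniformity $R$, with $m=2$ and $M=R^k$. By \eqref{235}, the resulting $R$-graph has no Berge cycle of length $2$, $3$, or $5$. It has at most $n=R((R+1)R^k)^{2D}$ vertices, and its number of edges is
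$$\Omega\big(R^{(k-2)D-12k-1}n\big)=\Omega(R^{r+3}n).$$
So Lemma \ref{regular} applies with $d=R^{r+2}$. It gives an $R$-graph $H$ with no such cycles, with $N=\Theta(R^\sigma)$ vertices and all degrees in $[d,2d)$.

Choose a uniformly random $r$-subset of each edge of $H$, independently. These sets form a $C^r_5$-free linear $r$-graph $G$. Let $I$ be a set of $\tau=\ce{4rN/R}$ vertices. We have
$$\sum_{e\in H}|e\cap I|\geq d\tau\qquad\text{and}\qquad r|H|\leq 2rdN/R\leq d\tau/2.$$
Hence at least $d\tau/(2R)$ edges of $H$ contain $r$ or more vertices of $I$. Each of them yields an edge of $G$ inside $I$ with probability at least $R^{-r}$. So $I$ is independent with probability at most $e^{-R\tau/2}$.

There are at most $(eN/\tau)^\tau\leq R^\tau$ choices of $I$. Thus some $G$ has no independent set of size $\tau=\Theta(R^{\sigma-1})$. Taking $R$ to be a suitable constant multiple of $t^{1/(\sigma-1)}$ gives $RL(C^r_5,K^r_t)=\Omega(t^{1+1/(\sigma-1)})$.
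\end{proof}

\section{Concluding remarks}

Some condition on $r$ is needed for the upper bound in Theorem \ref{main}. Take the points of $[q]^r$ as edges and the axis-parallel lines as vertices. No cycle has a lone joint, and there are $\Omega(n^{1+1/(r-1)})$ edges. So the bound fails when $r\leq\fl{\ell/2}$. Our range of $r$ is therefore best possible for even $\ell$, and misses at most one value for odd $\ell$.

If no lone joint is wanted, one may regard every vertex of $e_h\setminus\{x_{h-1}\}$ as new in Section 5 and drop condition (b). Steps 1--3 then give a short proof of Theorem \ref{CGJ} for all $r\geq3$.

The construction does nothing to exclude cycles whose joints lie in parts $1,2,1,2$, or in parts $1,2,1,3,1,2,3$. Theorem \ref{main} shows that cycles without a lone joint cannot be ignored in any attempt to improve the exponent of Theorem \ref{CGJ}. Such cycles can make a difference: Conlon, Fox, Sudakov, and Zhao \cite{CFSZ} proved that forbidding all Berge cycles of length at most $5$ leaves only $o(n^{3/2})$ edges. We have not been able to decide whether the pentagon alone has this effect.

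\begin{question}
Is $ex_L(n,C^r_5)=o(n^{3/2})$ for every $r\geq4$?
\end{question}

By Theorem \ref{matchings}, the answer is yes provided that, for every $\delta>0$, an $N$-vertex graph can be the edge-disjoint union of only $o(\sqrt N)$ induced matchings of size at least $\delta N$.

\end{document}
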